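\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hfill$\Box$\medskip}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\begin{document}

\title{Glued Rosenthal spaces and a continuum of complemented subspaces of the Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The infinite dimensional complemented subspaces of a commutative $L_p$-space have at most two local types. Junge, Nielsen and Oikhberg found completely complemented subspaces of noncommutative $L_p$-spaces which violate the operator space version of this alternative. We show that no list of fewer than continuum many types can repair it, even in the category of Banach spaces. For every $1\le p\le\infty$, $p\ne2$, the Schatten class $S_p$ has continuum many complemented subspaces with unconditional bases and pairwise incomparable local types. They are completely complemented when $1<p<\infty$. In particular $S_p$ has infinitely many non-isomorphic complemented subspaces, which settles a problem left open by Schechtman. We also obtain continuum many non-isomorphic $\mathcal{COS}_p$-spaces.
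\end{abstract}

\section*{Introduction}

An infinite dimensional complemented subspace of a commutative $L_p$-space looks locally like $\ell_p$ or like $\ell_2$. This is the alternative of Lindenstrauss and Rosenthal \cite{LR}. Globally there is more variety. Rosenthal \cite{R} found new $\mathcal L_p$-spaces spanned by independent random variables, and Bourgain, Rosenthal and Schechtman \cite{BRS} found $\aleph_1$ of them.

Junge, Nielsen and Oikhberg \cite{JNO} showed that the alternative fails for operator spaces when $2<p<\infty$. Their column Rosenthal space $X_{p,c_p}(\sigma)$ is completely complemented in a noncommutative $L_p$-space and contains $\ell_p$ completely complemented, but is not a rectangular $\mathcal{OL}_p$-space. From it they derived a finite list of locally different examples, all of which are $\mathcal L_p$-spaces as Banach spaces. On the Banach space side, Arazy and Lindenstrauss \cite{AL} listed nine infinite dimensional complemented subspaces of $S_p$ for $1<p\neq2<\infty$. Schechtman \cite{S} found a complemented subspace with an unconditional basis which is not complemented in $L_p$. This raised the count to twelve, and he left open whether there are infinitely many. We know of no later increase.

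Our main result, Theorem \ref{main}, covers every $1\le p\le\infty$ with $p\ne2$. It assigns to each $A\subseteq\N$ a complemented subspace $V_p(A)$ of $S_p$ such that $V_p(A)$ is locally complemented in $V_p(B)$ if and only if $A\setminus B$ is finite. For $1<p<\infty$ and infinite $A$, the space $V_p(A)$ is completely complemented in $S_p$ and contains $\ell_p$ completely complemented, but is not even Banach space isomorphic to a rectangular $\mathcal{OL}_p$-space. It follows that $S_p$ has continuum many isomorphism types of complemented subspaces, the largest number possible. It also follows that the Lindenstrauss--Rosenthal alternative holds in $L_p(\M)$ exactly when $\M$ is subhomogeneous, and that in all other cases there are at least continuum many local types. For $p=1,\infty$ our spaces are complemented in $S_p$, but complete complementation needs a free group factor (Remark \ref{end}).

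The paper is arranged as follows. In Section 1 we glue together finite dimensional column Rosenthal spaces with lacunary weights and show that the result is complemented in a Schatten class. The projection is a weighted version of the one in \cite{S}. Section 2 contains the main new point: the dual of the glued space is far from every subspace of $L_q$, while its subspaces of small dimension embed into $L_q$ uniformly. In Section 3 we derive the main theorem by summing blocks of rapidly increasing size, a familiar device (compare \cite{JL}). In Section 4 we construct continuum many $\mathcal{COS}_p$-spaces which are completely complemented in the $L_p$-space of the hyperfinite $II_1$ factor $\mathcal R$.

\setcounter{section}{-1}
\section{Notation and preliminaries}

Scalars are complex. For $1\le t\le\infty$ we write $S_t$ for the Schatten class, so that $S_\infty$ is the space of compact operators. Its $n\times n$ and $n\times m$ corners are $S_t^n$ and $S_t^{n,m}$, its column and row subspaces are $C_t$ and $R_t$, and $\K_t=(\sum_nS_t^n)_t$. For $t=\infty$, infinite direct sums are $c_0$-sums and $\ell_t$ means $c_0$, unless we say otherwise.

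We use the operator space structures of \cite{P1}. Thus $S_t^n[L_t(\M)]=L_t(M_n\otimes\M)$, and $L_t(\M)^*=L_{t'}(\M^{op})$ for $t<\infty$. By \cite[Lemma 1.7]{P1}, the cb-norm of $T:E\to F$ is the supremum over $n$ of the norms of $id\otimes T:S_t^n[E]\to S_t^n[F]$.

An operator space is a \emph{rectangular $\mathcal{OL}_t$-space} if it has a directed family of finite dimensional subspaces with dense union which are uniformly completely isomorphic to spaces $(\sum_iS_t^{n_i,m_i})_t$. It is a \emph{$\mathcal{COS}_t$-space} if these subspaces can be chosen uniformly completely complemented and uniformly completely isomorphic to spaces $S_t^n$. See \cite{JNRX,JNO}.

For Banach spaces we write $X\prec Y$, and call $X$ \emph{locally complemented} in $Y$, if there is a $\lambda$ with the following property: for every finite dimensional $F\subseteq X$ there are $u:F\to Y$ and $v:Y\to X$ such that $vu$ is the inclusion and $\|u\|\|v\|\le\lambda$. This holds whenever $X$ is isomorphic to a complemented subspace of $Y$. Two spaces have the same \emph{local type} if $X\prec Y\prec X$.

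For $1\le q<2$ let $\delta_q(E)$ be the infimum of $\|T\|\|T^{-1}\|$ over all embeddings $T$ of $E$ into commutative $L_q$-spaces. The value of $\delta_q$ on an $\ell_q$-sum is the supremum of its values on the summands. Gaussian variables show that $\delta_q=1$ for Hilbert spaces.

We need the following known results. Here $(\varepsilon_k)$ are Rademacher variables, and $(v_k)$ are the canonical unitary generators of the free group von Neumann algebra $VN(\F_\infty)$.

\begin{proposition}\label{known}
\begin{itemize}
\item[(i)] {\rm(\cite{Lu}, \cite[Proposition 1.1]{HP})} Let $u_k=\varepsilon_k$ if $2\le p<\infty$, and $u_k=v_k$ if $p=\infty$. There is a constant $\gamma_p$, with $\gamma_\infty=2$, such that for all matrices $z_k$
\[
\Big\|\sum u_k\otimes z_k\Big\|_p\le\gamma_p\max\Big\{\Big\|\sum z_kz_k^*\Big\|_{p/2}^{1/2},\ \Big\|\sum z_k^*z_k\Big\|_{p/2}^{1/2}\Big\}.
\]
\item[(ii)] {\rm(\cite[Theorem B]{HT})} For $n\ge2$ there are finite dimensional unitary representations $\pi_\nu$ of $\F_n$ such that $\lim_\nu\|\pi_\nu(f)\|=\|f\|_{VN(\F_n)}$ for every $f$ in the group algebra.
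\item[(iii)] {\rm(\cite[Theorem 2.1]{P2})} If $t\ne2$, the spaces $S_t^n$ do not embed uniformly into a Banach lattice of finite cotype.
\end{itemize}
\end{proposition}

\section{The glued Rosenthal spaces and their basic properties}

From now on $2<p\le\infty$, $\frac1p+\frac1q=1$ and $\frac1r=\frac12-\frac1p=\frac1q-\frac12$. Formulas are read with suprema when $p=\infty$. The letter $C$ without a subscript denotes constants which depend only on $p$.

Given integers $K\ge1$ and $\Gamma\ge2$, put
\[
d_j=\Gamma^j,\qquad \sigma_j=d_j^{-1/r}\quad(1\le j\le K),\qquad N=\Gamma^K .
\]
Let $(\xi_i)$ be the unit vector basis of $\ell_p$. We define $W_p=W_p(K,\Gamma)$ as the span of
\[
f_{ij}=(\xi_i\otimes e_{1j})\oplus(\sigma_j\xi_j\otimes e_{i1})\in\ell_p^N(R_p^K)\oplus_p\ell_p^K(C_p^N),\qquad i\le N,\ j\le K .
\]
For $x_{ij}\in S_p^n$ this means that
\begin{equation}\label{norm}
\Big\|\sum_{i,j}x_{ij}\otimes f_{ij}\Big\|_{S_p^n[W_p]}^p
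=\sum_i\Big\|\sum_jx_{ij}x_{ij}^*\Big\|_{p/2}^{p/2}+\sum_j\sigma_j^p\Big\|\sum_ix_{ij}^*x_{ij}\Big\|_{p/2}^{p/2}.
\end{equation}
The basis $(f_{ij})$ is completely 1-unconditional. For fixed $j$, the vectors $f_{ij}$ span the $N$-dimensional version of the space $X_{p,c_p}$ of \cite{JNO} with constant weight $\sigma_j$. The scalar norm is given by partitions and weights in the sense of \cite{AT}. We let $W_q=W_q(K,\Gamma)$ be the operator space dual of $W_p$.

Put $\ell=d_1+\dots+d_K\ge N$ and split $\{1,\dots,\ell\}$ into sets $I_1,\dots,I_K$ with $|I_j|=d_j$. Let $\mathcal A$ be a von Neumann algebra with a normal faithful tracial state $\tau$, and let $u_{il}\in\mathcal A$ ($i\le N$, $l\le\ell$) be unitaries. Define $J:W_p\to L_p(\mathcal A\otimes M_\ell)$ and $Q:L_p(\mathcal A\otimes M_\ell)\to W_p$ by
\[
Jf_{ij}=d_j^{-1/2}\sum_{l\in I_j}u_{il}\otimes e_{il},\qquad
Qy=\sum_{i,j}\Big(d_j^{-1/2}\sum_{l\in I_j}\tau(u_{il}^*y_{il})\Big)f_{ij},
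\]
where the $y_{il}$ are the matrix entries of $y$. Then $QJ$ is the identity.

\begin{lemma}\label{Q}
For every choice of the unitaries, $\|Q\|_{cb}\le2^{1/p}$.
\end{lemma}

\bproof
Let $y\in M_n\otimes\mathcal A\otimes M_\ell$ and $\mathcal E=id_{M_n}\otimes\tau$. Put
\[
z_{il}=\mathcal E(u_{il}^*y_{il})=\mathcal E(y_{il}u_{il}^*),\qquad x_{ij}=d_j^{-1/2}\sum_{l\in I_j}z_{il},
\]
so that $(id\otimes Q)y=\sum x_{ij}\otimes f_{ij}$. The Schwarz inequality gives $z_{il}z_{il}^*\le\mathcal E(y_{il}y_{il}^*)$ and $z_{il}^*z_{il}\le\mathcal E(y_{il}^*y_{il})$. It also gives $x_{ij}x_{ij}^*\le\sum_{l\in I_j}z_{il}z_{il}^*$ and $x_{ij}^*x_{ij}\le\sum_{l\in I_j}z_{il}^*z_{il}$. Hence
\[
\sum_jx_{ij}x_{ij}^*\le\mathcal E((yy^*)_{ii}),\qquad
\sum_ix_{ij}^*x_{ij}\le\sum_{l\in I_j}\mathcal E((y^*y)_{ll}).
\]
Since $\sigma_j^2d_j^{1-2/p}=1$, the second estimate and H\"older's inequality yield
\[
\sigma_j^2\Big\|\sum_ix_{ij}^*x_{ij}\Big\|_{p/2}\le\Big(\sum_{l\in I_j}\|\mathcal E((y^*y)_{ll})\|_{p/2}^{p/2}\Big)^{2/p}.
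\]
Both $\mathcal E$ and the projection onto the diagonal are contractive on $L_{p/2}$. So each of the two sums in (\ref{norm}) is at most $\|y\|_p^p$.
\eproof

\begin{theorem}\label{compl}
Let $t\in\{p,q\}$. For all $K$ and $\Gamma$ the following hold, with a suitable $n$.
\begin{itemize}
\item[(i)] If $p<\infty$, the identity of $W_t$ factors through $S_t^n$ with product of cb-norms at most $C$.
\item[(ii)] If $p=\infty$, the identity of $W_t$ factors through $L_t(VN(\F_\infty)\otimes M_\ell)$ with product of cb-norms at most $2$, and through $S_t^n$ with product of norms at most $3$.
\end{itemize}
\end{theorem}

\bproof
Take for the $u_{il}$ independent signs on a finite probability space if $p<\infty$, and distinct generators $v_k$ if $p=\infty$. Given $x_{ij}\in S_p^k$, put $z_{il}=d_j^{-1/2}x_{ij}\otimes e_{il}$ for $l\in I_j$. Then
\[
\sum_{i,l}z_{il}z_{il}^*=\sum_i\Big(\sum_jx_{ij}x_{ij}^*\Big)\otimes e_{ii},\qquad
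\sum_{i,l}z_{il}^*z_{il}=\sum_j\sum_{l\in I_j}d_j^{-1}\Big(\sum_ix_{ij}^*x_{ij}\Big)\otimes e_{ll}.
\]
Since $d_j^{1-p/2}=\sigma_j^p$, Proposition \ref{known}(i) and (\ref{norm}) give $\|J\|_{cb}\le\gamma_p$. For $p<\infty$ the space $L_p(\mathcal A\otimes M_\ell)$ is a finite $\ell_p$-sum of copies of $S_p^\ell$, so it is completely contractively complemented in some $S_p^n$. With Lemma \ref{Q} this proves both cb-factorizations for $t=p$.

Now let $p=\infty$, and apply Proposition \ref{known}(ii) to the group generated by the $u_{il}$. The $\pi_\nu$ induce a $*$-homomorphism from its reduced $C^*$-algebra into $\prod M_{k_\nu}/\bigoplus M_{k_\nu}$, where $k_\nu=\dim\pi_\nu$. This map is completely contractive. Let $J_\nu$ be the map $J$ built from the unitary matrices $\pi_\nu(u_{il})$. Then $\limsup_\nu\|J_\nu x\|\le2\|x\|$ for every $x\in W_\infty$. As $W_\infty$ is finite dimensional, $\|J_\nu\|\le3$ for large $\nu$. Lemma \ref{Q} applies to these unitaries as well, which gives the second factorization in (ii).

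The case $t=q$ follows by duality, because our algebras are isomorphic to their opposites, and for $p=\infty$ the maps are weak$^*$ continuous.
\eproof

\section{The local structure of the glued spaces}

In this section we compare $W_q$ with the subspaces of $L_q$. Put $\theta=q/2$ and $s=r/2$. Then $\frac12\le\theta<1$, $1-\theta=q/r$ and $s=\theta/(1-\theta)\ge1$. We regard the elements of $W_q$ as $N\times K$ matrices. Dualizing (\ref{norm}) for scalars, we get
\begin{equation}\label{dual}
\|x\|^q=\min\{\rho(y)^q+\kappa(z)^q: x=y+z\},
\end{equation}
where
\[
\rho(y)^q=\sum_i\Big(\sum_j|y_{ij}|^2\Big)^\theta,\qquad
\kappa(z)^q=\sum_j\Big(\sigma_j^{-2}\sum_i|z_{ij}|^2\Big)^\theta=\sum_jd_j^{1-\theta}\Big(\sum_i|z_{ij}|^2\Big)^\theta .
\]
In (\ref{dual}) we may assume that $y$ and $z$ vanish wherever $x$ does. Both $\rho$ and $\kappa$ are norms of $\ell_q$-sums of Hilbert spaces. Let $x^{(j)}$ be the matrix obtained from $x$ by keeping only its $j$th column, and put $\|x\|_\Sigma=(\sum_j\|x^{(j)}\|^q)^{1/q}$.

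Part (i) of the next lemma is known (see \cite{R,JS}). We include a proof which covers $q=1$.

\begin{lemma}\label{col}
\begin{itemize}
\item[(i)] $\delta_q(W_q,\|\cdot\|_\Sigma)\le C$.
\item[(ii)] $\|x\|\le\|x\|_\Sigma\le K^{1/r}\|x\|$, and $\|x\|=\|x\|_\Sigma$ if no row of $x$ has more than one nonzero entry.
\end{itemize}
In particular $\delta_q(W_q)\le CK^{1/r}$.
\end{lemma}

\bproof
(i): It is enough to embed one column. With $d=d_j$, its norm is given by $\|x\|^q=\min\{\|y\|_q^q+d^{1-\theta}\|z\|_2^q:x=y+z\}$. Let $\eta_1,\dots,\eta_N$ be independent, equal to $1$ and $-1$ with probability $1/(2d)$ each and to $0$ otherwise. Put $Tx=d^{1/q}\sum x_i\eta_i$ and $Z=\sum|x_i|^2\eta_i^2$. Khintchine's inequality gives
\[
C^{-1}d\,\E Z^\theta\le\|Tx\|_q^q\le d\,\E Z^\theta .
\]
Hence $\|Ty\|_q\le\|y\|_q$. Also $\|Tz\|_q^q\le\|Tz\|_2^q=d^{1-\theta}\|z\|_2^q$, so $\|T\|\le2$.

For the lower bound assume that $|x_i|$ is nonincreasing. Let $y$ consist of the first $d$ coordinates of $x$, and let $z=x-y$. Splitting according to the first $i$ with $\eta_i\ne0$, we get
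\[
d\,\E Z^\theta\ge\sum_{i\le d}|x_i|^q(1-1/d)^{i-1}\ge e^{-1}\|y\|_q^q .
\]
Let $Z'=\sum_{i>d}|x_i|^2\eta_i^2$ and $\mu=\E Z'$, so that $d\mu^\theta=d^{1-\theta}\|z\|_2^q$. If $\mu\le|x_d|^2$, then $d\mu^\theta\le\|y\|_q^q$. Otherwise $\E Z'^2\le\mu^2+|x_d|^2\mu\le2\mu^2$. The Paley--Zygmund inequality then gives $Z'\ge\mu/2$ with probability at least $1/8$, and so $\mu^\theta\le16\,\E Z^\theta$. In both cases $\|x\|^q\le Cd\,\E Z^\theta$.

(ii): We have $\|x\|_\Sigma^q=\min\{\sum|y_{ij}|^q+\kappa(z)^q:x=y+z\}$ and
\[
\rho(y)^q\le\sum|y_{ij}|^q\le K^{1-\theta}\rho(y)^q .
\]
The first inequality is an equality if no row of $y$ has more than one nonzero entry.
\eproof

We now show that small subspaces do not detect the gluing. The proof uses a control density, in the spirit of Kadec and Pe{\l}czy\'nski \cite{KP}.

\begin{proposition}\label{small}
For every $n$ there is a $\Gamma_0(n)$ such that $\delta_q(F)\le C$ whenever $\Gamma\ge\Gamma_0(n)$, $K\ge1$ and $F\subseteq W_q(K,\Gamma)$ has dimension at most $n$. The constant $C$ does not depend on $n$.
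\end{proposition}

\bproof
Put $\nu=5^{2n}$, $M=6\nu$ and $\Gamma_0(n)=(2M^2)^s$. For strictly positive sequences $a$ and $b$, H\"older's inequality gives
\begin{equation}\label{holder}
\rho(w)^2\le\|a\|_s\sum_{i,j}\frac{|w_{ij}|^2}{a_i},\qquad
\kappa(w)^2\le\|b\|_s\sum_{i,j}\frac{|w_{ij}|^2}{\sigma_j^2b_j}.
\end{equation}
Take a $\frac12$-net of the unit sphere of $F$ with at most $\nu$ points. Write each point of the net as $x=y+z$ with $\rho(y),\kappa(z)\le1$. The sequences
\[
\Big(\big(\textstyle\sum_j|y_{ij}|^2\big)^{1-\theta}\Big)_i\qquad\text{and}\qquad
\Big(\big(\sigma_j^{-2}\textstyle\sum_i|z_{ij}|^2\big)^{1-\theta}\Big)_j
\]
have $\ell_s$-norm at most one. Summing over the net and adding small positive numbers, we find strictly positive sequences $a$ and $b^0$, of $\ell_s$-norm at most $2\nu$, which dominate all sequences of the first and of the second kind respectively. Put
\[
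b_j=\sum_k2^{-|j-k|}b_k^0,\qquad\beta_j=\sigma_j^2b_j .
\]
Then $b\ge b^0$, $b_{j+1}\le2b_j$ and $\|a\|_s,\|b\|_s\le M$. For every point $x=y+z$ of the net we have
\begin{equation}\label{control}
\sum_{i,j}\frac{|y_{ij}|^2}{a_i}\le\rho(y)^q\le1,\qquad\sum_{i,j}\frac{|z_{ij}|^2}{\beta_j}\le\kappa(z)^q\le1 .
\end{equation}

Split the index set into
\[
\Lambda_1=\{(i,j):a_i\ge M\beta_j\},\qquad\Lambda_2=\{(i,j):\beta_j\ge Ma_i\}
\]
and the remainder $\Lambda_3$. Since $\beta_{j+1}\le2\Gamma^{-1/s}\beta_j\le M^{-2}\beta_j$, the open intervals $(\beta_j/M,M\beta_j)$ are pairwise disjoint. Therefore each row meets $\Lambda_3$ at most once. Define a norm by
\[
\|x\|_*=\rho(x1_{\Lambda_1})+\kappa(x1_{\Lambda_2})+\|x1_{\Lambda_3}\|_\Sigma .
\]
By Lemma \ref{col} we have $\delta_q(W_q,\|\cdot\|_*)\le C$ and $\|x\|\le\|x\|_*$, and the third term is at most $\|x\|$.

If $x=y+z$ is in the net, then (\ref{holder}) and (\ref{control}) give
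\[
\rho(z1_{\Lambda_1})^2\le M\sum_{\Lambda_1}\frac{|z_{ij}|^2}{a_i}\le\sum_{i,j}\frac{|z_{ij}|^2}{\beta_j}\le1,\qquad
\kappa(y1_{\Lambda_2})^2\le M\sum_{\Lambda_2}\frac{|y_{ij}|^2}{\beta_j}\le\sum_{i,j}\frac{|y_{ij}|^2}{a_i}\le1 .
\]
Thus $\|x\|_*\le2+2+1=5$ on the net. Consequently $\|x\|\le\|x\|_*\le10\|x\|$ for all $x\in F$.
\eproof

For the whole space, on the other hand, the estimate in Lemma \ref{col} is sharp however large $\Gamma$ is. The non-embedding of the unweighted matrix space into $L_q$ is due to Haagerup, Rosenthal and Sukochev \cite{HRS} and is used in \cite{S}. By Proposition \ref{small} that obstruction cannot be applied directly here, and we argue differently.

\begin{proposition}\label{large}
If $\Gamma\ge K$, then $\delta_q(W_q(K,\Gamma))\ge C^{-1}K^{1/r}$.
\end{proposition}

\bproof
Let $T:W_q\to L_q$ satisfy $\|x\|\le\|Tx\|\le D\|x\|$, and put $g_{ij}=|T1_{\{(i,j)\}}|^2$. For a set $\Lambda$ of indices let $\Phi(\Lambda)=\int(\sum_\Lambda g_{ij})^\theta$. Unconditionality and Khintchine's inequality give
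\begin{equation}\label{phi}
\|1_\Lambda\|^q\le\Phi(\Lambda)\le CD^q\|1_\Lambda\|^q .
\end{equation}
Let $H$ be a set of rows. From (\ref{dual}) we get
\begin{equation}\label{upper}
\|1_{\{i\}\times\{1,\dots,K\}}\|^q\le K^\theta,\qquad\|1_{H\times\{k\}}\|^q\le d_k^{1-\theta}|H|^\theta .
\end{equation}
If $|H|=d_j$, then $\sum_{i\in H}f_{ij}$ has norm $(2d_j)^{1/p}$ in $W_p$. Pairing with this vector shows that
\begin{equation}\label{lower}
\|1_{H\times\{j\}}\|^q\ge d_j/2\qquad\text{when }|H|=d_j .
\end{equation}

Put $G_{i0}=0$, $G_{ij}=\sum_{k\le j}g_{ik}$ and $h_{ij}=g_{ij}1_{\{g_{ij}>G_{i,j-1}\}}$. Then
\begin{equation}\label{record}
g_{ij}\le G_{i,j-1}+h_{ij},\qquad(2^\theta-1)h_{ij}^\theta\le G_{ij}^\theta-G_{i,j-1}^\theta .
\end{equation}
The second inequality holds because $(G+g)^\theta-G^\theta$ is decreasing in $G$, and so is at least $(2^\theta-1)g^\theta$ for $G\le g$. Summing it over $j$ and using (\ref{phi}) and (\ref{upper}), we obtain for every $i$
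\[
\sum_{j=1}^K\int h_{ij}^\theta\le C\int G_{iK}^\theta\le CD^qK^\theta .
\]
Hence there is a $j$ for which the average of $\int h_{ij}^\theta$ over all $N$ rows is at most $CD^qK^{\theta-1}$. Let $H$ consist of $d_j$ rows for which these integrals are smallest. Then
\[
\sum_{i\in H}\int h_{ij}^\theta\le CD^qK^{\theta-1}d_j .
\]
Now use the first inequality in (\ref{record}), the subadditivity of $u\mapsto u^\theta$, and (\ref{phi})--(\ref{lower}):
\begin{align*}
\frac{d_j}2\le\Phi(H\times\{j\})&\le\sum_{k<j}\Phi(H\times\{k\})+\sum_{i\in H}\int h_{ij}^\theta\\
&\le CD^qd_j\Big(\sum_{k<j}\Gamma^{(k-j)(1-\theta)}+K^{\theta-1}\Big).
\end{align*}
Since $\Gamma\ge\max(K,2)$, the geometric sum is at most $CK^{\theta-1}$. Thus $D^q\ge C^{-1}K^{1-\theta}$, and $1-\theta=q/r$.
\eproof

\section{Complemented subspaces of the Schatten classes}

Put $K_m=m!$. Choose integers $\Gamma_m\ge\max(K_m,2)$ inductively so that
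\[
\Gamma_m\ge\Gamma_0\big(\dim W_q(K_k,\Gamma_k)\big)\qquad\text{for all }k<m .
\]
For $t\in\{p,q\}$ and $A\subseteq\N$ define
\[
E_{t,m}=W_t(K_m,\Gamma_m),\qquad V_t(A)=\ell_t\oplus_t\Big(\sum_{m\in A}E_{t,m}\Big)_t .
\]
This defines $V_t(A)$ for every $1\le t\le\infty$ with $t\neq2$, and $V_p(A)^*=V_q(A)$.

\begin{lemma}\label{gap}
If $k\ge2$ and $k\notin B$, then every embedding $T$ of $E_{q,k}$ into $L_q(0,1;V_q(B))$, and in particular into $V_q(B)$, satisfies $\|T\|\|T^{-1}\|\ge C^{-1}k^{1/r}$.
\end{lemma}

\bproof
Approximating by simple functions, we may assume that the range $F$ of $T$ lies in an $\ell_q$-sum of one dimensional spaces and copies of spaces $E_{q,m}$ with $m\ne k$. Then $F$ is contained in the $\ell_q$-sum of its projections $F'$ onto the summands, and $\dim F'\le\dim E_{q,k}$. For a summand with $m>k$, Proposition \ref{small} gives $\delta_q(F')\le C$. For a summand with $m<k$, Lemma \ref{col} gives $\delta_q(F')\le CK_{k-1}^{1/r}$. Hence $\delta_q(F)\le CK_{k-1}^{1/r}$. But $\delta_q(E_{q,k})\ge C^{-1}K_k^{1/r}$ by Proposition \ref{large}, and $K_k/K_{k-1}=k$.
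\eproof

We can now prove the main result.

\begin{theorem}\label{main}
Let $1\le t\le\infty$, $t\ne2$, and let $A,B\subseteq\N$.
\begin{itemize}
\item[(i)] $V_t(A)$ has a completely unconditional basis, contains $\ell_t$ completely complemented, and is isomorphic to a complemented subspace of $\K_t$, hence of $S_t$.
\item[(ii)] $V_t(A)$ is completely isomorphic to a completely complemented subspace of $\K_t$ if $1<t<\infty$, of $L_1(VN(\F_\infty)\bar\otimes B(\ell_2))$ if $t=1$, and of $VN(\F_\infty)\otimes_{\min}S_\infty$ if $t=\infty$.
\item[(iii)] If $A\setminus B$ is finite, then $V_t(A)$ is completely isomorphic to a completely complemented subspace of $V_t(B)$.
\item[(iv)] If $A\setminus B$ is infinite, then $V_t(A)\not\prec V_t(B)$. For $t<2$, the finite dimensional subspaces of $V_t(A)$ do not even embed uniformly into $V_t(B)$.
\item[(v)] If $A$ is infinite, then $V_t(A)$ is not a rectangular $\mathcal{OL}_t$-space. For $t<\infty$ it is not even Banach space isomorphic to one.
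\end{itemize}
\end{theorem}

\bproof
For (i) and (ii), take the direct sum of the factorizations in Theorem \ref{compl} and place the summands in distinct diagonal blocks. For (iii), note that $V_t(A)$ is the sum of $V_t(A\cap B)$ and a finite dimensional space, which is absorbed by the summand $\ell_t$.

(iv): For $t=q$ apply Lemma \ref{gap} to large $k\in A\setminus B$. Suppose that $V_p(A)\prec V_p(B)$. The spaces $E_{p,k}$, $k\in A$, are contractively complemented in $V_p(A)$, so their identities factor uniformly through $V_p(B)$. By duality the $E_{q,k}$, $k\in A$, embed uniformly into $V_q(B)$. This again contradicts Lemma \ref{gap}.

(v): We first observe that
\begin{equation}\label{nofact}
\begin{array}{l}
\text{the identities of the $E_{t,k}$, $k\in A$, do not factor uniformly}\\
\text{through $\ell_t$-sums of Hilbert spaces.}
\end{array}
\end{equation}
Otherwise, after dualizing if $t>2$, the numbers $\delta_q(E_{q,k})$, $k\in A$, would be bounded, contrary to Proposition \ref{large}.

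Suppose that $V_t(A)$ has a directed family of subspaces $F_\alpha$ with dense union which are uniformly isomorphic to spaces $(\sum_iS_t^{n_i,m_i})_t$. A small perturbation moves $E_{t,k}$ into some $F_\alpha$. Since $E_{t,k}$ is completely contractively complemented, the identities of the $E_{t,k}$, $k\in A$, cb-factor uniformly through the $F_\alpha$.

If $t<\infty$, then $V_t(A)$ is a Banach lattice, and it has finite cotype by (i). By Proposition \ref{known}(iii) the numbers $\min(n_i,m_i)$ are bounded independently of $\alpha$. So the $F_\alpha$ are uniformly isomorphic to $\ell_t$-sums of Hilbert spaces, which contradicts (\ref{nofact}).

If $t=\infty$ and the isomorphisms are uniformly complete, then the identities of the $E_{\infty,k}$ cb-factor uniformly through injective operator spaces. They therefore extend to uniformly bounded projections from the spaces $\ell_\infty^N(R_\infty^K)\oplus_\infty\ell_\infty^K(C_\infty^N)$ in which the $E_{\infty,k}$ were defined. This also contradicts (\ref{nofact}).
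\eproof

\begin{cor}\label{count}
Let $1\le t\le\infty$, $t\ne2$. The complemented subspaces of $S_t$, and those of $\K_t$, have exactly continuum many isomorphism types and exactly continuum many local types. For $1<t<\infty$ the same holds for the completely complemented subspaces.
\end{cor}

\bproof
Let $A$ run through a family of continuum many infinite subsets of $\N$ with pairwise finite intersections, and apply Theorem \ref{main}. For the upper bound, a separable Banach space has at most continuum many closed subspaces.
\eproof

A von Neumann algebra is \emph{subhomogeneous} if it is a finite direct sum of algebras $L_\infty(\mu_n)\otimes M_n$. In the next result $L_t(\M)$ is Haagerup's space if $\M$ is not semifinite, and $L_\infty(\M)=\M$.

\begin{cor}\label{dich}
Let $\M$ be a von Neumann algebra and $1\le t\le\infty$, $t\ne2$. If $\M$ is subhomogeneous, every complemented subspace of $L_t(\M)$ is an $\mathcal L_t$-space or is isomorphic to a Hilbert space. Otherwise $L_t(\M)$ has continuum many complemented subspaces none of which is locally complemented in another, and for $1<t<\infty$ they can be chosen completely complemented.
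\end{cor}

\bproof
In the first case $L_t(\M)$ is isomorphic to a commutative $L_t$-space and \cite{LR} applies.

In the second case the type decomposition provides mutually orthogonal nonzero projections $e_n\in\M$ with $e_n\M e_n\cong M_n\otimes\mathcal N_n$ for some von Neumann algebras $\mathcal N_n$. The space $L_t(e_n\M e_n)=S_t^n[L_t(\mathcal N_n)]$ contains a completely contractively complemented copy of $S_t^n$. For $t<\infty$, the block diagonal projection then shows that $\K_t$ is completely complemented in $L_t(\M)$, and Theorem \ref{main} applies.

For $t=\infty$ we find in the same way that $\prod_nM_n=\K_\infty^{**}$ is complemented in $\M$, and we use the spaces $V_\infty(A)^{**}$. If $V_\infty(A)^{**}\prec V_\infty(B)^{**}$, then the $E_{1,k}$, $k\in A$, embed uniformly into $V_1(B)^{**}$. By local reflexivity they embed uniformly into $V_1(B)$, so $A\setminus B$ is finite by Lemma \ref{gap}.
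\eproof

\begin{rem}\label{end}\rm
For $t\in\{1,\infty\}$ and infinite $A$, the space $V_t(A)$ is not completely isomorphic to a completely complemented subspace of $S_t$. Otherwise the identities of the $E_{\infty,k}$, $k\in A$, would cb-factor uniformly through the injective space $B(\ell_2)$, which was excluded in the proof of Theorem \ref{main}(v). We do not know whether $S_1$ and $S_\infty$ have infinitely many mutually non-isomorphic \emph{completely} complemented subspaces.
\end{rem}

\section{A continuum of $\mathcal{COS}_p$-spaces}

The same blocks separate spaces which are all locally like $S_t$. For $1<t<\infty$, $t\ne2$, put
\[
Y_t(A)=\K_t\oplus_tL_t(0,1;V_t(A)).
\]

\begin{theorem}
Each $Y_t(A)$ is a $\mathcal{COS}_t$-space and is completely isomorphic to a completely complemented subspace of $L_t(\mathcal R)$. If $A\setminus B$ is infinite, then $Y_t(A)$ is not Banach space isomorphic to a complemented subspace of $Y_t(B)$. Hence $L_t(\mathcal R)$ contains continuum many completely complemented $\mathcal{COS}_t$-spaces which are mutually non-isomorphic as Banach spaces.
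\end{theorem}

\bproof
By Theorem \ref{main}(ii), $Y_t(A)$ is completely isomorphic to a completely complemented subspace of $\K_t\oplus_tL_t(0,1;\K_t)$. The latter is the $L_t$-space of a finite type I algebra with separable predual. With a faithful normal tracial state this algebra embeds into $\mathcal R$ preserving the trace, and the conditional expectation gives the complementation.

To obtain the $\mathcal{COS}_t$-structure we argue as in \cite{JNRX}. Let $Z_n\subseteq Y_t(A)$ be the sum of the first $n$ blocks of $\K_t$ and the space of dyadic step functions of level $n$ with values in the span of the first $n$ basis vectors of $V_t(A)$. The $Z_n$ increase, have dense union and are completely contractively complemented. By Theorem \ref{compl} their identities cb-factor uniformly through spaces $S_t^{k(n)}$, and we may take $k(n)>n$. So $S_t^{k(n)}$ is uniformly completely isomorphic to $Z_n\oplus G_n$, where $G_n$ is uniformly completely complemented in $S_t^{k(n)}$. Place $G_n$ in the $k(n)$th block of $\K_t$. Then the subspaces $Z_n\oplus G_n$ of $Y_t(A)$ are uniformly completely complemented and uniformly completely isomorphic to $S_t^{k(n)}$. Since $Z_n\oplus G_n\subseteq Z_{k(n)}$, they form a directed family with dense union.

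For the second statement, note that $Y_p(A)^*=Y_q(A)$. It therefore suffices to show that $Y_q(A)$ does not embed into $Y_q(B)$. Suppose that
\[
T=(T_1,T_2):Y_q(A)\to\K_q\oplus_qL_q(0,1;V_q(B))
\]
satisfies $\|x\|\le\|Tx\|\le D\|x\|$, and let $k\in A\setminus B$. For nonzero $e\in E_{q,k}$ the sequence $(\varepsilon_n\otimes e)_n$ is equivalent to the unit vector basis of $\ell_2$. Every operator from $\ell_2$ into an $\ell_q$-sum of finite dimensional spaces is compact, by Pitt's gliding hump argument, since $q<2$. Hence $T_1(\varepsilon_n\otimes e)\to0$, uniformly on the unit ball of the finite dimensional space $E_{q,k}$. For large $n$ the map $e\mapsto T_2(\varepsilon_n\otimes e)$ is thus an embedding of $E_{q,k}$ into $L_q(0,1;V_q(B))$ with distortion at most $2D$. For large $k$ this contradicts Lemma \ref{gap}.

The last statement follows as in Corollary \ref{count}.
\eproof

\end{document}
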